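# NESTED SPACE-FILLING DESIGNS WITH THE MAXIMUM NUMBER OF FACTORS

Claude

*Autonomous unpublished manuscript*

Nested difference matrices and nested orthogonal arrays supply designs for computer experiments run at several levels of accuracy. When all run sizes and numbers of levels are powers of two, we determine exactly how many columns a nested difference matrix can have: as many as its smallest layer has rows. This holds for any number of layers. It yields nested orthogonal arrays that attain Rao's bound, and space-filling designs that stay stratified under repeated doubling. For powers of an odd prime, with a fixed ratio of run sizes, we obtain a number of columns that grows as a power of the run size.

**1. Introduction.** An expensive computer code often has cheaper and less accurate versions, and their outputs can be combined in one model [Kennedy and O'Hagan (2000)]. For this purpose Qian, Tang and Wu (2009) (QTW below) proposed *nested space-filling designs* (NSFDs). The runs of the expensive code form a subset of those of the cheap code, and both sets are stratified in two dimensions. An NSFD is generated from a *nested orthogonal array* (NOA), that is, an orthogonal array with $s_1$ levels having a subarray that becomes an orthogonal array when collapsed to $s_2$ levels. The number of columns of the NOA limits the number of factors that can be studied.

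Let $s_1=p^{u_1}$ and $s_2=p^{u_2}$, with $p$ prime. QTW obtained an $\mathrm{OA}(s_1^t,k,s_1)$ containing an $\mathrm{OA}(s_2^t,k,s_2)$ with the largest possible $k$, provided that $2u_2\le u_1+1$. This condition makes the large run size nearly the square of the small one. Qian, Ai and Wu (2009) (QAW below) introduced *nested difference matrices* (NDMs), which allow the two sizes to be close. Their Theorems 1–3 give three families with $p=2$, the first being a $D(2^{m+1},4,2^{m+1})$ containing a $D(2^m,4,2^m)$. These families and their extensions have at most 16 columns, whatever the value of $m$. For $p=3$, QAW give examples with 9 columns.

Further nested and sliced arrays appear in Qian and Wu (2009), Qian and Ai (2010), Sun, Yin and Liu (2013) and Ai, Jiang and Li (2014). Haaland and Qian (2010) obtained NSFDs from $(t,s)$-sequences. The work closest to ours is Sun, Liu and Qian (2014) (SLQ below), which allows any number of layers. SLQ reach the maximum number of columns when each exponent $u_i$ divides the next larger one. For arbitrary exponents their Theorem 1 gives $(p^t-1)/(p-1)$ columns, and for $t=2$ their column-wise Kronecker sum gives at most $s_1/s_2+1$. For an $\mathrm{OA}(s_1^2,k,s_1)$ containing an $\mathrm{OA}(s_2^2,k,s_2)$ with $s_1/s_2$ fixed, we know of no earlier construction in which $k$ is unbounded. The bounds of Mukerjee, Qian and Wu (2008) and Niu et al. (2026) concern a different kind of nesting, in which levels are not collapsed.

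We settle the problem for NDMs when $p=2$. A difference matrix has at most as many columns as rows, and we show that the smallest layer can always attain this bound. Table 1 compares the result with QAW. It follows that, for $p=2$, neither the inequality of QTW nor the divisibility condition of SLQ is needed. For odd $p$ we obtain, for instance, a $D(p^{m+1},c,p^{m+1})$ containing a $D(p^m,c,p^m)$ with $c=2^{\lfloor m/17\rfloor}$. We do not claim that this last value is optimal.

TABLE 1
*Numbers of columns of NDMs; each layer is given as (rows, levels)*

| Large layer | Small layer | QAW | Theorem 1 below (maximum) |
|---|---|---|---|
| $(2^{m+1},2^{m+1})$ | $(2^m,2^m)$ | 4 (Theorem 1) | $2^m$ |
| $(2^{m+2},2^{m+2})$ | $(2^m,2^m)$ | 4 (Theorem 2) | $2^m$ |
| $(2^{m+2},2^{m+2})$ | $(2^{m+1},2^m)$ | 8 (Theorem 3) | $2^{m+1}$ |
| $(2^{m+3},2^{m+3})$ | $(2^{m+1},2^m)$ | 8 (Section 3.4) | $2^{m+1}$ |
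| $(2^{m+3},2^{m+3})$ | $(2^{m+2},2^m)$ | 16 (Section 3.4) | $2^{m+2}$ |

Section 2 fixes notation. Section 3 constructs the NDMs for $p=2$, and Section 4 treats odd $p$. Section 5 turns both constructions into NOAs, and Section 6 derives NSFDs. Section 7 lists what remains open.

## 2. Notation and definitions.

2.1. *Preliminaries.* An *orthogonal array* $\mathrm{OA}(N,k,s)$ is an $N\times k$ array on $s$ levels in which any two columns show all $s^2$ pairs of levels equally often. A *difference matrix* $D(b,c,s)$ is a $b\times c$ array over an abelian group of order $s$ in which the difference of any two columns takes all values equally often. For $s\ge2$, these arrays satisfy

$$k\le\frac{N-1}{s-1}\qquad\text{and}\qquad c\le b. \tag{1}$$

The first inequality is Rao's bound and the second is due to Jungnickel (1979). Both are proved in Hedayat, Sloane and Stufken (1999), Chapters 2 and 6.

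A design with $N$ points in $[0,1)^k$ is a *Latin hypercube design* if, in each coordinate, every interval $[(i-1)/N,i/N)$ holds one point. It is *stratified on $s\times s$ grids* if, in each bivariate projection, the $s^2$ grid cells of side $1/s$ hold equally many points.

2.2. *Digits and truncation.* Let $V$ be the vector space of infinite sequences of digits from $\mathrm{GF}(p)$. Let $V_n$ be the subspace of sequences that vanish after the $n$th digit. The linear map $\phi_n:V\to V_n$ keeps the first $n$ digits and sets the rest to zero, so $\phi_u\phi_n=\phi_u$ for $u\le n$.

Reading digits as coefficients of $1,x,\dots,x^{n-1}$ identifies $V_n$ with the additive group of $\mathrm{GF}(p^n)$, for any choice of irreducible polynomial. Then $\phi_u$ is the truncation projection of Bose and Bush (1952), which is also the one used by QAW for their NDMs.

2.3. *Nested arrays.* Throughout, the integers $n_i$ and $u_i$ satisfy

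$$n_1>\dots>n_L,\qquad u_1\ge\dots\ge u_L\ge1,\qquad u_i\le n_i, \tag{2}$$

and we write $b_i=p^{n_i}$ and $s_i=p^{u_i}$. The last condition in (2) is necessary for a $D(b_i,c,s_i)$ with $c\ge2$.

Let $D_1$ have entries in $V_{u_1}$, and let $D_{i+1}$ consist of some rows of $D_i$. If every $\phi_{u_i}(D_i)$ is a difference matrix, then $(D_1,\dots,D_L)$ is an NDM with $L$ *layers*, and we say that each layer *contains* the next. An NOA is defined likewise, with orthogonal arrays in place of difference matrices. These are the definitions of QAW and SLQ with truncation as the projection. Our upper bounds come from (1), so they hold for every other projection too.

2.4. *Separated families.* Let $\{M_a:a\in\mathcal C\}$ be a finite family of linear maps from $V$ to $V$. Call it *separated at $n$* if $\phi_n(M_a-M_b)$ is one-to-one on $V_n$ whenever $a\ne b$. In matrix terms, the leading $n\times n$ block of each difference is nonsingular. For a single $n$ this is the classical notion of a partial spread set [Dembowski (1968)]. We need it for several $n$ at once.

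LEMMA 1. *Suppose that a family of $c$ maps is separated at $n$, and let $1\le u\le n$. Then:*

(i) *for $a\neq b$, the map $\phi_u(M_a-M_b)$ sends $V_n$ onto $V_u$;*

(ii) *the array with entry $\phi_u(M_av)$ in row $v\in V_n$ and column $a\in\mathcal C$ is a $D(p^n,c,p^u)$.*

PROOF. The map in (i) is a bijection of $V_n$ followed by $\phi_u$, so it is onto. A surjective linear map takes all values equally often, which gives (ii). □

**3. Construction of nested difference matrices with the maximum number of columns.** In this section $p=2$. QAW select rows and columns from the multiplication table of the large field. We instead start from the whole multiplication table of the small field and extend it by means of square roots.

3.1. *A family separated at every $n\ge m$.* Let $F=\mathrm{GF}(2^m)$ with $m\ge1$. Cut each $v\in V$ into blocks of $m$ digits, and write $v=(v_0,v_1,\dots)$ with $v_j\in F$.

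Squaring is an automorphism of $F$. For $a\in F$, put $a^{[0]}=a$ and let $a^{[j+1]}$ be the unique square root of $a^{[j]}$. Each map $a\mapsto a^{[j]}$ is additive and one-to-one. Define $M_a$ block by block:

$$(M_av)_j=a^{[j]}v_0+a^{[j+1]}v_{j+1},\qquad j=0,1,2,\dots. \tag{3}$$

A related use of square roots occurs in the construction of Kerdock sets, where binary matrices of odd order $m$ receive one extra row and column [see Calderbank et al. (1997)]. Those matrices are alternating, so their leading blocks of order $m$ are singular and they are not separated at $m$.

LEMMA 2. *The family $\{M_a:a\in F\}$ in (3) is separated at every $n\ge m$.*

PROOF. By additivity, $M_a-M_b=M_{a-b}$. So let $a\ne0$, $v\in V_n$ and $w=M_av$, and suppose that $\phi_n(w)=0$. We must show that $v=0$.

Write $n=km+r$ with $k\ge1$ and $0\le r<m$. The condition $v\in V_n$ means that $\phi_r(v_k)=v_k$ and that $v_j=0$ for $j>k$. The condition $\phi_n(w)=0$ means that $w_0=\dots=w_{k-1}=0$ and $\phi_r(w_k)=0$.

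Since $a^{[j]}=(a^{[j+1]})^2$, formula (3) factors as

$$w_j=a^{[j+1]}\bigl(a^{[j+1]}v_0+v_{j+1}\bigr).$$

The first factor is nonzero and the characteristic is two. Hence the vanishing of $w_0,\dots,w_{k-1}$ gives

$$v_j=a^{[j]}v_0,\qquad j=1,\dots,k. \tag{4}$$

Because $v_{k+1}=0$, (3) and (4) give $w_k=a^{[k]}v_0=v_k$. Therefore

$$v_k=\phi_r(v_k)=\phi_r(w_k)=0.$$

Now (4) with $j=k$ gives $v_0=0$, and the rest of (4) gives $v=0$. □

3.2. *A $D(2^{n_1},2^m,2^{u_1})$ containing any prescribed layers down to $2^m$ rows.* Take any integers satisfying (2), and put $m=n_L$. Let $D_1$ have entry $\phi_{u_1}(M_av)$ in row $v\in V_{n_1}$ and column $a\in F$. Let $D_i$ consist of the rows with $v\in V_{n_i}$.

THEOREM 1. *The arrays $D_1,\dots,D_L$ have the following properties:*

(i) *the matrix $\phi_{u_i}(D_i)$ is a $D(2^{n_i},2^{n_L},2^{u_i})$ for every $i$;*

(ii) *no NDM with these run sizes and numbers of levels has more columns.*

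*Thus an NDM with layers $D(2^{n_i},c,2^{u_i})$, $i=1,\dots,L$, exists if and only if $c\le2^{n_L}$.*

PROOF. Since $n_i\ge m$ and $\phi_{u_i}\phi_{u_1}=\phi_{u_i}$, part (i) follows from Lemmas 1 and 2. Part (ii) is (1) applied to the last layer. Smaller values of $c$ are obtained by deleting columns. □

EXAMPLE 1 [A $D(16,8,16)$ containing a $D(8,8,8)$]. Let $F=\mathrm{GF}(8)$ be defined by $x^3+x+1$. Write the digits $(e_1,e_2,e_3,e_4)$ as the integer $e_1+2e_2+4e_3+8e_4$. Addition is then binary addition without carries, and $\phi_3$ is reduction modulo 8. The square roots of $0,1,\dots,7$ are $0,1,6,7,2,3,4,5$. The transpose of $D_1$ is

$$\left[\begin{array}{rrrrrrrr|rrrrrrrr}
0&0&0&0&0&0&0&0&0&0&0&0&0&0&0&0\\
0&9&2&11&4&13&6&15&1&8&3&10&5&12&7&14\\
0&2&12&14&11&9&7&5&6&4&10&8&13&15&1&3\\
0&11&14&5&15&4&1&10&7&12&9&2&8&3&6&13\\
0&4&3&7&14&10&13&9&2&6&1&5&12&8&15&11\\
0&13&1&12&10&7&11&6&3&14&2&15&9&4&8&5\\
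0&6&15&9&5&3&10&12&4&2&11&13&1&7&14&8\\
0&15&13&2&1&14&12&3&5&10&8&7&4&11&9&6
\end{array}\right].$$

The left half is the transpose of $D_2$. Modulo 8 it is the multiplication table of $F$.

**4. Construction of nested difference matrices for odd primes.** Square roots are not additive when $p$ is odd, so (3) is unavailable. Here the columns are labeled by vectors of signs, and the difference of two maps is made to locate the first position at which their labels disagree. Encoding such a sequential computation in a linear system is a standard device of algebraic complexity [Valiant (1979)].

4.1. *Coordinatewise products inside a field.* Let $K\subset E$ be finite fields. We need $K$-linear maps $\iota:K^d\to E$ and $\psi=(\psi_1,\dots,\psi_d):E\to K^d$ such that

$$\psi_i\bigl(\iota(a)\iota(z)\bigr)=a_iz_i\qquad\text{for all }a,z\in K^d\text{ and }1\le i\le d. \tag{5}$$

Taking $z=(1,\dots,1)$ shows that $\iota$ is one-to-one. Such pairs are called reverse multiplication-friendly embeddings. Their construction from function fields is due to Cascudo et al. (2018) and Block, Maji and Nguyen (2018), and we repeat the argument only to fix a constant.

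Besides the Riemann–Roch theorem, we use two facts about function fields with constant field $\mathrm{GF}(\ell^2)$:

(a) For each $j\ge1$ there is one with at least $(\ell-1)\ell^j$ rational places and genus less than $\ell^j$, the genus being zero for $j=1$ [Garcia and Stichtenoth (1996)].

(b) If the genus $g$ satisfies $2g+1\le\ell^{h-1}(\ell-1)$, there is a place of degree $h$ [Stichtenoth (2009), Corollary 5.2.10].

LEMMA 3. *Let $K=\mathrm{GF}(\ell^2)$ with $\ell\ge3$, let $d\ge1$, and let $E$ have degree $8d$ over $K$. Then maps satisfying (5) exist.*

PROOF. In (a), take the least $j\ge 1$ with $(\ell-1)\ell^j\ge d$. If $j=1$, then $g=0$. Otherwise $g<\ell^j<\ell d/(\ell-1)\le3d/2$. In both cases $2g+1\le3d$.

Choose distinct rational places $P_1,\dots,P_d$. Since $3d\le2\cdot3^{4d-2}$, fact (b) gives a place $R$ of degree $4d-1$ and a place $Q$ of degree $8d$. Identify $E$ with the residue field at $Q$, and write $\mathcal L(\cdot)$ for Riemann–Roch spaces.

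The divisor $R-\sum_iP_i$ has degree $3d-1\ge2g-1$, so $\mathcal L(R-\sum_iP_i)$ has codimension $d$ in $\mathcal L(R)$. Hence $f\mapsto(f(P_1),\dots,f(P_d))$ maps $\mathcal L(R)$ onto $K^d$. Choose a linear right inverse $z\mapsto f_z$ and put $\iota(z)=f_z(Q)$.

The divisor $2R-Q$ has negative degree, so evaluation at $Q$ is one-to-one on $\mathcal L(2R)$. We may therefore set $\psi_i(f(Q))=f(P_i)$ for $f\in\mathcal L(2R)$, and extend $\psi_i$ linearly to $E$. Taking $f=f_af_z$ gives (5). □

4.2. *A $D(p^{m+r},2^d,p^{m+r})$ containing a $D(p^m,2^d,p^m)$.* Let $p$ be odd, let $e\ge2$ be even, and let $m\ge8e+1$. The construction covers all $r\le e$ at once. Put

$$d=\Bigl\lfloor\frac m{8e+1}\Bigr\rfloor,\qquad h=m-8de\ge d.$$

Let $K=\mathrm{GF}(p^e)$, and take $E$, $\iota$ and $\psi$ from Lemma 3. Let $\mathcal C=\{1,-1\}^d\subset K^d$. Since $p^h\ge2^d$, we can choose distinct elements $\theta_a\in\mathrm{GF}(p^h)$ for $a\in\mathcal C$.

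Read the first $m+e$ digits of $v\in V$, in order, as a triple $(\xi,w,y)\in\mathrm{GF}(p^h)\times E\times K$. Thus $(\xi,w)$ occupies the first $m$ digits. Set

$$z=\bigl(y,\psi_1(w),\dots,\psi_{d-1}(w)\bigr)\in K^d,$$

and define $M_av\in V_{m+e}$ by

$$M_av=\Bigl(\theta_a\xi,\ \ \iota(a)w-\iota(a)^2\iota(z),\ \ \sum_{i=1}^da_iz_i\Bigr). \tag{6}$$

For each fixed $a$, this is linear in $v$.

LEMMA 4. *The family in (6) is separated at $m,m+1,\dots,m+e$.*

PROOF. Let $a\ne b$, $0\le r\le e$ and $v\in V_{m+r}$, so that $\phi_r(y)=y$. Suppose that $\phi_{m+r}(M_av-M_bv)=0$. The first component gives $\xi=0$. The second gives

$$\bigl(\iota(a)-\iota(b)\bigr)\bigl(w-\iota(a+b)\iota(z)\bigr)=0.$$

As $\iota$ is one-to-one,

$$w=\iota(a+b)\iota(z). \tag{7}$$

Applying $\psi_i$ to (7) and using (5), we find

$$z_1=y,\qquad z_{i+1}=(a_i+b_i)z_i\quad(1\le i<d). \tag{8}$$

Let $j$ be the first index with $a_j\ne b_j$. Then $a_i+b_i=\pm2$ for $i<j$, and $a_j+b_j=0$. By (8), $z_j=\pm2^{j-1}y$ and $z_i=0$ for $i>j$. Also $a_i-b_i=0$ for $i<j$. So the third component of $M_av-M_bv$ is

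$$\sum_{i=1}^d(a_i-b_i)z_i=(a_j-b_j)z_j=\pm2^jy.$$

Its first $r$ digits vanish, and $\pm2^j$ is a nonzero element of $\mathrm{GF}(p)$. Hence $y=\phi_r(y)=0$. Then $z=0$ by (8) and $w=0$ by (7), so $v=0$. □

THEOREM 2. *Let $p$ be an odd prime, and let (2) hold. Let $e\ge2$ be even, with $n_1-n_L\le e$. Then an NDM with layers $D(p^{n_i},c,p^{u_i})$, $i=1,\dots,L$, exists for*

$$c=2^{\lfloor n_L/(8e+1)\rfloor}.$$

PROOF. If $n_L<8e+1$, then $c=1$ and there is nothing to prove. Otherwise put $m=n_L$, form the arrays of Section 3.2 from the family (6), and apply Lemmas 1 and 4. □

For fixed $p$ and $e$, this value of $c$ grows as a power of the upper bound $p^{n_L}$. With two layers there is also a bound that does not depend on their ratio.

COROLLARY 1. *For every odd prime $p$ and all $n>m\ge1$, there is a $D(p^n,c,p^n)$ containing a $D(p^m,c,p^m)$ with $c=2^{\lfloor\sqrt m/3\rfloor}$.*

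PROOF. Put $d_0=\lfloor\sqrt m/3\rfloor$ and $r=n-m$. If $r<d_0$, let $e$ be the even member of $\{r,r+1\}$. Then $8e+1\le9d_0$ and $m\ge9d_0^2$, so Theorem 2 gives at least $2^{d_0}$ columns.

If $r\ge d_0$, we use a column-wise Kronecker sum as in SLQ. Choose $c$ distinct elements $\theta_a\in\mathrm{GF}(p^m)$ and $c$ distinct elements $\eta_a\in\mathrm{GF}(p^r)$. The maps $(\xi,y)\mapsto(\theta_a\xi,\eta_ay)$ are separated at $m$ and $n$, and Lemma 1 applies. □

The proof of Lemma 4 uses nothing about $K$ and $E$ beyond (5), and the component $\xi$ can be left out when $|E|=p^m$. In small cases, interpolation can therefore replace Lemma 3.

EXAMPLE 2 [A $D(3^8,16,3^8)$ containing a $D(3^7,16,3^7)$]. Let $K=\mathrm{GF}(3)$ and $d=4$, and view the elements of $E=\mathrm{GF}(3^7)$ as polynomials of degree at most 6. Let $\iota(z)$ be the polynomial of degree at most 3 whose values at $0,1,2$ are $z_1,z_2,z_3$ and whose coefficient of $x^3$ is $z_4$. Let $\psi(f)$ list the values of $f$ at $0,1,2$ and its coefficient of $x^6$. The product $\iota(a)\iota(z)$ has degree at most 6 and needs no reduction, so (5) holds. The last two components of (6) give the stated NDM.

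**5. Constructing nested orthogonal arrays from separated families.** The NDMs above can be inserted in the Kronecker product of QAW (their Theorem 4). To make the smallest layer saturated, we instead follow the Rao–Hamming pattern used by QTW and SLQ, with separated families in place of field multiplication.

Let (2) hold and let $t\ge2$. Suppose that $\{M_a:a\in\mathcal C\}$ has $c$ members and is separated at every $u_i$. Suppose also that $\{M^*_a:a\in\mathcal C^*\}$ has $c^*$ members and is separated at every $n_i$. For $y=(y_1,\dots,y_t)\in V^t$, consider the forms

$$f(y)=y_j+\sum_{l=j+1}^{t-1}M_{a_l}y_l+M^*_{a_t}y_t, \tag{9}$$

where $1\le j<t$, $a_{j+1},\dots,a_{t-1}\in\mathcal C$ and $a_t\in\mathcal C^*$. Call $j$ the *leading index* of $f$. Add the form $f(y)=y_t$, with leading index $t$. The number of forms is

$$k=1+c^*(1+c+\dots+c^{t-2}).$$

Put $W_i=V_{u_i}^{t-1}\times V_{n_i}$. Let $H_1$ have entry $\phi_{u_1}(f(y))$ in row $y\in W_1$ and column $f$. Let $H_i$ consist of the rows with $y\in W_i$.

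THEOREM 3. *The arrays $H_1,\dots,H_L$ form an NOA. More precisely, for every $i$:*

(i) *the matrix $\phi_{u_i}(H_i)$ is an $\mathrm{OA}(b_is_i^{t-1},k,s_i)$;*

(ii) *the same is true when $H_i$ is replaced by the rows of $H_1$ labeled by any coset of $W_i$ in $W_1$.*

PROOF. Write $u=u_i$. Let $f$ and $g$ be distinct forms with leading indices $j\le j'$, so that $j<t$. It suffices to show that the linear map

$$y\mapsto\bigl(\phi_u(f(y)),\phi_u(g(y))\bigr)$$

sends $W_i$ onto $V_u^2$, since it then takes all values equally often on each coset of $W_i$.

Suppose that $j<j'$. Varying $y_j$ alone, with the other components zero, gives all pairs $(\xi,0)$. Varying $y_{j'}$ alone gives pairs with an arbitrary second entry. Together these span $V_u^2$.

Suppose that $j=j'$. Varying $y_j$ alone gives all pairs $(\xi,\xi)$. The two forms have different labels $a_l$ for some $l>j$. By Lemma 1(i), varying $y_l$ alone gives pairs whose entries have an arbitrary difference. Again these span $V_u^2$. □

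Part (ii) says that the array is also sliced, in the sense of Qian and Wu (2009), at every layer.

COROLLARY 2. *Let $s_1>\dots>s_L\ge2$ be any powers of two, and let $t\ge2$. An NOA with layers $\mathrm{OA}(s_i^t,k,s_i)$, $i=1,\dots,L$, exists if and only if*

$$k\le\frac{s_L^t-1}{s_L-1}.$$

PROOF. Necessity is (1). For sufficiency, take $n_i=u_i$ and use (3) with $m=u_L$ for both families. Then $c=c^*=s_L$, and Theorem 3 gives $1+s_L+\dots+s_L^{t-1}$ columns. □

EXAMPLE 3 [An $\mathrm{OA}(4096,33,64)$ containing an $\mathrm{OA}(1024,33,32)$]. Take $t=2$, $s_1=64$ and $s_2=32$ in Corollary 2. For these run sizes, Theorem 1 of SLQ gives 3 columns. To reach 33 columns with the same small layer, QTW need $s_1\ge512$, that is, at least 262,144 runs in the large layer. The divisibility condition of SLQ requires at least 1,048,576.

**6. Generation of nested space-filling designs.** Since Lemma 2 holds for all $n\ge m$ simultaneously, a single design can serve a whole range of run sizes.

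Let $p=2$ and $n>m\ge1$. Take the NOA of Corollary 2 with $t=2$ and with $2^n,2^{n-1},\dots,2^m$ levels. Its rows are labeled by $(y,v)\in V_n^2$, and its $2^m+1$ columns are $\phi_n(y+M_av)$, $a\in F$, together with $v$. Number the rows from $0$ to $4^n-1$ as follows: the binary digits of the row number, starting from the least significant, are the digits of $y$ and $v$ taken alternately.

As in QTW, levels that collapse together receive consecutive labels. Give the level $(e_1,\dots,e_n)$ the label $\lambda=\sum_je_j2^{n-j}$. Following Tang (1993), divide $[\lambda2^{-n},(\lambda+1)2^{-n})$ into $2^n$ equal cells. In each column, place the $2^n$ runs with label $\lambda$ in these cells, one in each. Call the resulting design $X$.

THEOREM 4. *The design $X$ has $4^n$ runs and $2^m+1$ factors, and:*

(i) *it is a Latin hypercube design;*

(ii) *for $2m\le N\le2n$, every block of $2^N$ consecutive runs starting at a multiple of $2^N$ is stratified on $2^{\lfloor N/2\rfloor}\times2^{\lfloor N/2\rfloor}$ grids;*

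(iii) *no design with more factors has property* (ii).

PROOF. Part (i) holds by construction. For (ii), put $u=\lfloor N/2\rfloor$. The rows of a block form a coset of $V_{N-u}\times V_u$, which is a union of one or two cosets of $V_u^2$. By Theorem 3(ii), each of these cosets gives an orthogonal array after truncation to $u$ digits. Under our labeling, the first $u$ digits of a level specify which dyadic interval of length $2^{-u}$ holds the coordinate. This proves (ii).

For (iii), a block with $N=2m$ in a design with $k$ factors gives an $\mathrm{OA}(4^m,k,2^m)$. Hence $k\le2^m+1$ by (1). □

EXAMPLE 4. With $m=3$ and $n=6$, the design has 9 factors. Its first 64, 256, 1024 and 4096 runs are stratified on $8\times8$, $16\times16$, $32\times32$ and $64\times64$ grids, respectively. In each case every grid cell holds exactly one point.

**7. Discussion and concluding remarks.** For powers of two, nesting costs no columns in Theorem 1 and Corollary 2. The only obstruction is the classical bound for the smallest layer taken alone.

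Three questions remain. First, for odd $p$, the largest $c$ for which a $D(p^{m+1},c,p^{m+1})$ can contain a $D(p^m,c,p^m)$ lies between $2^{\lfloor m/17\rfloor}$ and $p^m$, and we have not determined it. We also do not know whether the dependence on $e$ in Theorem 2 can be removed. Second, all our arrays have strength two, and the proof of Theorem 3 does not extend directly to higher strength. Third, Theorem 4 guarantees the Latin hypercube property only for the full design. It would be useful to have it for every block as well.

## REFERENCES

AI, M., JIANG, B. and LI, K. (2014). Construction of sliced space-filling designs based on balanced sliced orthogonal arrays. *Statist. Sinica* **24** 1685–1702.

BLOCK, A. R., MAJI, H. K. and NGUYEN, H. H. (2018). Secure computation with constant communication overhead using multiplication embeddings. In *INDOCRYPT 2018*. Springer, Cham.

BOSE, R. C. and BUSH, K. A. (1952). Orthogonal arrays of strength two and three. *Ann. Math. Statist.* **23** 508–524.

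CALDERBANK, A. R., CAMERON, P. J., KANTOR, W. M. and SEIDEL, J. J. (1997). $\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets. *Proc. London Math. Soc.* **75** 436–480.

CASCUDO, I., CRAMER, R., XING, C. and YUAN, C. (2018). Amortized complexity of information-theoretically secure MPC revisited. In *CRYPTO 2018*. Springer, Cham.

DEMBOWSKI, P. (1968). *Finite Geometries*. Springer, Berlin.

GARCIA, A. and STICHTENOTH, H. (1996). On the asymptotic behaviour of some towers of function fields over finite fields. *J. Number Theory* **61** 248–273.

HAALAND, B. and QIAN, P. Z. G. (2010). An approach to constructing nested space-filling designs for multi-fidelity computer experiments. *Statist. Sinica* **20** 1063–1075.

HEDAYAT, A. S., SLOANE, N. J. A. and STUFKEN, J. (1999). *Orthogonal Arrays: Theory and Applications*. Springer, New York.

JUNGNICKEL, D. (1979). On difference matrices, resolvable transversal designs and generalized Hadamard matrices. *Math. Z.* **167** 49–60.

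KENNEDY, M. C. and O'HAGAN, A. (2000). Predicting the output from a complex computer code when fast approximations are available. *Biometrika* **87** 1–13.

MUKERJEE, R., QIAN, P. Z. G. and WU, C. F. J. (2008). On the existence of nested orthogonal arrays. *Discrete Math.* **308** 4635–4642.

NIU, X., CHEN, G., TIAN, Z. and LEI, J. (2026). Improved bounds for nested orthogonal arrays. arXiv:2608.07125.

QIAN, P. Z. G. and AI, M. (2010). Nested lattice sampling: A new sampling scheme derived by randomizing nested orthogonal arrays. *J. Amer. Statist. Assoc.* **105** 1147–1155.

QIAN, P. Z. G., AI, M. and WU, C. F. J. (2009). Construction of nested space-filling designs. *Ann. Statist.* **37** 3616–3643.

QIAN, P. Z. G., TANG, B. and WU, C. F. J. (2009). Nested space-filling designs for computer experiments with two levels of accuracy. *Statist. Sinica* **19** 287–300.

QIAN, P. Z. G. and WU, C. F. J. (2009). Sliced space-filling designs. *Biometrika* **96** 945–956.

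STICHTENOTH, H. (2009). *Algebraic Function Fields and Codes*, 2nd ed. Springer, Berlin.

SUN, F., LIU, M.-Q. and QIAN, P. Z. G. (2014). On the construction of nested space-filling designs. *Ann. Statist.* **42** 1394–1425.

SUN, F., YIN, Y. and LIU, M.-Q. (2013). Construction of nested space-filling designs using difference matrices. *J. Statist. Plann. Inference* **143** 160–166.

TANG, B. (1993). Orthogonal array-based Latin hypercubes. *J. Amer. Statist. Assoc.* **88** 1392–1397.

VALIANT, L. G. (1979). Completeness classes in algebra. In *Proc. 11th ACM Symposium on Theory of Computing* 249–261. ACM, New York.
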